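\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\title{The number of impurity bound excitons in a one-dimensional model with zero range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the bound states of a one-dimensional exciton coupled by zero range forces to an impurity, for every impurity charge $\kappa>0$ and every impurity mass. If the impurity is not heavier than the electron and the hole, there is exactly one bound state below a critical charge $\kappa_c$, and none from $\kappa_c$ on. If it is heavier, uniqueness fails: as $\kappa$ grows, the number of bound states takes the values $1,2,1,0$ in this order. We also find the leading behaviour of $\kappa_c$ for a light impurity, and prove that $1.5465<\kappa_c<1.5491$ for a static one.
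\end{abstract}

\section{Introduction}

We study an electron, a hole and a charged impurity which move on a line and interact through delta potentials. The aim is to find the exact number of bound states for all values of the charge and the mass of the impurity. The answer depends on whether the impurity is heavier than the other two particles. The proofs use the Birman--Schwinger principle directly at the bottom of the essential spectrum, in variables in which the three lines of interaction are coupled by convolutions.

The model is that of Have, Kova\v{r}\'{\i}k, Pedersen and Cornean \cite{HKPC}. For an impurity of infinite mass they proved that there is exactly one bound state if the charge $\kappa$ is small, with binding energy of order $\kappa^4$. They also proved that bound states exist precisely when $\kappa$ lies below a critical value $\kappa_c$, for which they obtained $1.546$ numerically. Their results do not give the number of bound states unless $\kappa$ is small, and they give no explicit upper bound on $\kappa_c$. For finite mass they stated the weak coupling law and computed $\kappa_c$ numerically. Absence of binding at large charge was later proved for regular potentials in one and two dimensions \cite{CKP}, where excited states of the two-dimensional model were also found.

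More is known when two of the three particles are identical, starting with \cite{Ros,GD}. Cornean, Duclos and Ricaud \cite{CDR06,CDR08} developed the reduction to integral operators on the lines of interaction which we use, and applied it to two crossing attractive lines of equal strength. In \cite{CDR06} they found an explicit odd threshold solution for equal masses. Kartavtsev, Malykh and Sofianos \cite{KMS} used the same solution, in position space, to identify the exact mass ratio at which two fermions and a third particle begin to bind. They computed the further critical ratios numerically. This threshold solution is one of our main tools. The difference here is that the attractions are unequal and the repulsive line is in general not a symmetry axis.

Section \ref{sec:results} contains the model and the results, and Section \ref{sec:framework} the framework. We count the eigenvalues in Section \ref{sec:count} and estimate the critical charge in Section \ref{sec:critical}. Section \ref{sec:cor} deals with a repulsion of arbitrary strength.

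\section{The Model and The Main Results}\label{sec:results}

Let the electron and the hole have mass $m$, let the impurity have mass $M\in(0,\infty]$, and put $\sigma=m/(m+M)\in[0,1)$. The relative motion is governed by
\begin{equation}\label{eq:H}
H_{\kappa,\tilde\kappa,\sigma}=-\tfrac12\Delta-\sigma\partial_x\partial_y-\delta(x-y)+\tilde\kappa\delta(x)-\kappa\delta(y),\qquad \kappa>0,\ \tilde\kappa\ge0,
\end{equation}
defined in $L^2(\R^2)$ by its quadratic form on $H^1(\R^2)$. The physical operator is $H_{\kappa,\sigma}:=H_{\kappa,\kappa,\sigma}$. By the HVZ theorem (see \cite[Section 3]{HKPC}), the essential spectrum is $[-k^2/2,\infty)$, where
\[
k:=\max\{\kappa,\kappa_0\},\qquad \kappa_0=\kappa_0(\sigma):=\frac1{\sqrt{2(1-\sigma)}} .
\]
The words \emph{even} and \emph{odd} refer to the symmetry $(x,y)\mapsto(-x,-y)$.

Our main result gives the number of discrete eigenvalues in the whole parameter range.

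\begin{thm}\label{thm:count}
For every $\sigma\in[0,1)$ there is a number $\kappa_c=\kappa_c(\sigma)\in(\kappa_0,\infty)$ such that $H_{\kappa,\sigma}$ has no discrete eigenvalue for $\kappa\ge\kappa_c$, and the following holds.
\begin{enumerate}
\item[(i)] If $\sigma\ge1/2$, that is $M\le m$, then $H_{\kappa,\sigma}$ has exactly one discrete eigenvalue for every $\kappa\in(0,\kappa_c)$.
\item[(ii)] If $\sigma<1/2$, that is $M>m$, then there are numbers $\kappa_\pm=\kappa_\pm(\sigma)$ with
\[
\tfrac12<\kappa_-<\kappa_0<\kappa_+<1<\kappa_c
\]
such that $H_{\kappa,\sigma}$ has exactly two discrete eigenvalues for $\kappa\in(\kappa_-,\kappa_+)$, and exactly one for $\kappa\in(0,\kappa_-]\cup[\kappa_+,\kappa_c)$.
\end{enumerate}
All these eigenvalues are simple. The ground state is even, and the excited state in (ii) is odd.
\end{thm}

In particular, the uniqueness proved in \cite{HKPC} for $\sigma=0$ and small $\kappa$ holds for all $\kappa\le1/2$, but it fails at $\kappa=1/\sqrt2$.

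The second result locates the critical charge.

\begin{thm}\label{thm:critical}
The function $1/\kappa_c$ is concave on $[0,1)$, and
\[
\frac{19}{15}\le\kappa_c(\sigma)\le\frac{\kappa_c(0)}{1-\sigma},\qquad
\lim_{\sigma\uparrow1}\sqrt{2(1-\sigma)}\,\kappa_c(\sigma)=1,\qquad
1.5465<\kappa_c(0)<1.5491 .
\]
\end{thm}

The last two bounds are rounded values of explicit expressions in $\pi$ and $\sqrt2$. No numerical quadrature is involved.

Much of the proof does not require $\tilde\kappa=\kappa$, and gives the following.

\begin{corollary}\label{cor}
The operator $H_{\kappa,\tilde\kappa,\sigma}$ never has more than two discrete eigenvalues, counted with multiplicity, and it has at most one if $\sigma\ge1/2$. If $\sigma<1/2$ and $\kappa=\kappa_0$, it has exactly two for every $\tilde\kappa\ge0$. If $\tilde\kappa\le1$, it has at least one for every $\sigma$ and every $\kappa\ge\kappa_0$.
\end{corollary}

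The last statement includes the borderline value $\tilde\kappa=1$, which is not covered by \cite[Theorem 2.2]{HKPC}.

\section{The Framework}\label{sec:framework}

Define $\theta\in[\pi/4,\pi/2)$ by $\cos\theta=\sqrt{(1-\sigma)/2}=1/(2\kappa_0)$. Then $\sigma<1/2$ means $\theta<\pi/3$. Introduce coordinates $(X,Y)$ by
\[
kx=X\sin\theta+Y\cos\theta,\qquad ky=X\sin\theta-Y\cos\theta .
\]
The lines $y=0$, $x=0$, $x=y$ become $L_j=\R e_j$, $j=1,2,3$, where
\[
e_1=(\cos\theta,\sin\theta),\qquad e_2=(\cos\theta,-\sin\theta),\qquad e_3=(1,0).
\]
The angles between these vectors are $\theta_{13}=\theta_{23}=\theta$ and $\theta_{12}=2\theta$. Put $(\tau_j\psi)(r)=\psi(re_j)$. The operator $2k^{-2}H_{\kappa,\tilde\kappa,\sigma}+1$ is unitarily equivalent to the one with form
\begin{equation}\label{eq:q}
\q[\psi]=\|\psi\|_{H^1}^2-2\lambda_1\|\tau_1\psi\|^2+2\lambda_2\|\tau_2\psi\|^2-2\lambda_3\|\tau_3\psi\|^2,\qquad
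(\lambda_1,\lambda_2,\lambda_3)=\frac{(\kappa,\tilde\kappa,\kappa_0)}k .
\end{equation}
Note that $\max\{\lambda_1,\lambda_3\}=1$.

The \emph{index} of a form is the maximal dimension of a subspace on which it is negative definite. Let $H^1_\pm$ be the even and odd subspaces of $H^1(\R^2)$, and let $N_\pm$ be the index of $\q$ on $H^1_\pm$. By the min-max principle, $N_+$ and $N_-$ count the discrete eigenvalues with even and odd eigenfunctions. We will often use
\begin{equation}\label{eq:1d}
2|u(0)|^2\le\|u'\|^2+\|u\|^2,\qquad u\in H^1(\R).
\end{equation}

Throughout, $c$ stands for $\cosh t$. We write $(g,g')=\int_\R\bar gg'\,dt$ and $\hat g(\nu)=\int_\R e^{-i\nu t}g(t)\,dt$. For $f\in L^2(\R)$ let
\[
(Uf)(t)=\int_\R e^{-ir\sinh t}f(r)\,dr .
\]
Then $U$ maps $L^2(\R)$ onto $L^2(\R,c\,dt)$, it preserves parity, and $2\pi\langle f,f'\rangle=(Uf,c\,Uf')$.

For $0<\vartheta<\pi$ let $K_\vartheta^\pm$ be convolution with
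\[
w^\pm_\vartheta(t)=\frac{\sin\vartheta}{2\pi}\Big(\frac1{\cosh t-\cos\vartheta}\pm\frac1{\cosh t+\cos\vartheta}\Big).
\]
The Fourier transform of $\sin\vartheta/(\cosh t-\cos\vartheta)$ is $2\pi\sinh((\pi-\vartheta)\nu)/\sinh(\pi\nu)$. Hence $K^\pm_\vartheta$ are the Fourier multipliers
\begin{equation}\label{eq:symbols}
K^+_\vartheta(\nu)=\frac{\cosh((\frac\pi2-\vartheta)\nu)}{\cosh(\frac\pi2\nu)},\qquad
K^-_\vartheta(\nu)=\frac{\sinh((\frac\pi2-\vartheta)\nu)}{\sinh(\frac\pi2\nu)} .
\end{equation}
For $\vartheta<\pi/2$ both are positive and nonincreasing in $\vartheta$.

Given $f=(f_1,f_2,f_3)\in[L^2(\R)]^3$, let $\psi_f\in H^1(\R^2)$ solve $(1-\Delta)\psi_f=2\sum_j\tau_j^*f_j$. Thus $\|\psi_f\|_{H^1}^2=2\sum_j\langle f_j,\tau_j\psi_f\rangle$. The next lemma rewrites the kernels of \cite{CDR06,HKPC} in the variable $t$.

\begin{lem}\label{lem:trace}
If the $f_j$ have the common parity $\pm$ and $g_j=Uf_j$, then
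\begin{equation}\label{eq:trace}
c\,U\tau_j\psi_f=g_j+\sum_{l\ne j}K^\pm_{\theta_{jl}}g_l .
\end{equation}
\end{lem}

\begin{proof}
The Fourier transform of $\psi_f$ at $P\in\R^2$ is $2(1+|P|^2)^{-1}\sum_l\hat f_l(P\cdot e_l)$. The Fourier transform of $\tau_j\psi_f$ at $s$ is $(2\pi)^{-1}$ times its integral over the line $P\cdot e_j=s$. The term $l=j$ gives $\hat f_j(s)/\sqrt{1+s^2}$. A term $l\ne j$ gives, with $\vartheta=\theta_{jl}$,
\[
\frac1\pi\int_\R\frac{\sin\vartheta\,\hat f_l(s')\,ds'}{s^2+s'^2-2ss'\cos\vartheta+\sin^2\vartheta}.
\]
For $s=\sinh t$ and $s'=\sinh t'$, the denominator is the product of $\cosh(t-t')-\cos\vartheta$ and $\cosh(t+t')+\cos\vartheta$. The sum of these two factors is $2\cosh t\cosh t'$. Decompose into partial fractions and replace $t'$ by $-t'$ in the second fraction.
\end{proof}

\begin{lem}\label{lem:BS}
The number $N_\pm$ is at most the index of
\begin{equation}\label{eq:b}
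\mathfrak b[g_1,g_3]=\sum_{j=1,3}\big(g_j,(c/\lambda_j-1)g_j\big)-2\re(g_1,K^\pm_\theta g_3)
\end{equation}
on pairs of functions of parity $\pm$ in $L^2(\R,c\,dt)$. This index is at most that of $c-1-K_\theta^\pm$ on such functions.
\end{lem}

\begin{proof}
Dropping the repulsion gives $\q[\psi]\ge\|\psi\|^2_{H^1}-\|T\psi\|^2$, where $T=(\sqrt{2\lambda_1}\,\tau_1,\sqrt{2\lambda_3}\,\tau_3)$ is defined on $H^1_\pm$. The operators $1-T^*T$ and $1-TT^*$ have the same index. For $F=(\sqrt{2/\lambda_1}\,f_1,\sqrt{2/\lambda_3}\,f_3)$ we have $T^*F=\psi_{(f_1,0,f_3)}$. Hence \eqref{eq:trace} gives $\|F\|^2-\|T^*F\|_{H^1}^2=\pi^{-1}\mathfrak b[g_1,g_3]$.

Finally, $\lambda_1,\lambda_3\le1$ and $K_\theta^\pm\ge0$ imply $\mathfrak b[g_1,g_3]\ge(g,(c-1-K^\pm_\theta)g)$ with $g=(g_1+g_3)/\sqrt2$.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

Until Lemma \ref{lem:gamma}, the repulsion $\tilde\kappa\ge0$ is arbitrary. We begin with upper bounds on $N_\pm$. Recall that the P\"oschl--Teller operator $-\partial^2-n(n+1)\sech^2$ has exactly $n$ negative eigenvalues for $n\in\mathbb N$. Their eigenfunctions alternate in parity, starting with an even one.

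\begin{prop}\label{prop:upper}
We always have $N_+\le1$ and $N_-\le1$. Moreover, $N_-=0$ if $\min\{\lambda_1,\lambda_3\}\le\mu:=(1+4/\pi^2)^{-1}$.
\end{prop}

\begin{proof}
We use $c-1\ge t^2/2$ and $K^\pm_\theta\le K^\pm_{\pi/4}$. In the variable $v=\pi\nu/4$, multiplication by $t^2/2$ becomes $-\frac{\pi^2}{32}\partial_v^2$, while
\[
K^+_{\pi/4}=\frac{\cosh v}{\cosh2v},\qquad K^-_{\pi/4}=\frac1{2\cosh v}.
\]

\emph{Odd functions.} By Lemma \ref{lem:BS}, $N_-$ is at most the index of $-\partial_v^2-16\pi^{-2}\sech v$ on odd functions. This operator is bounded below by $-\partial_v^2-3\sech^2(v/2)$. The latter is a rescaled P\"oschl--Teller operator with $n=3$, which has one odd bound state. Thus $N_-\le1$.

If $\lambda_3\le\mu$, then $c/\lambda_3-1\ge4/\pi^2$. Completing the square in $g_3$ gives
\[
\mathfrak b[g_1,g_3]\ge\tfrac12(g_1,t^2g_1)-\tfrac{\pi^2}4(K^-_\theta g_1,K^-_\theta g_1).
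\]
The right side is bounded below by the form of $\frac{\pi^2}{32}(-\partial_v^2-2\sech^2v)$, which is nonnegative on odd functions. The case $\lambda_1\le\mu$ is symmetric.

\emph{Even functions.} Put $V(v)=32\pi^{-2}\cosh v/\cosh 2v$. It suffices to prove that
\begin{equation}\label{eq:poincare}
\int_0^\infty V|\phi|^2\,dv\le\int_0^\infty|\phi'|^2\,dv\qquad\text{if }\phi\in H^1(0,\infty)\text{ and }\int_0^\infty V\phi\,dv=0 .
\end{equation}
Let $F(v)=\int_0^vV\phi$. It vanishes at $0$ and decays exponentially. Integration by parts gives $\int V|\phi|^2\le\|F\|\,\|\phi'\|$. Therefore \eqref{eq:poincare} follows from
\begin{equation}\label{eq:dual}
\|F\|^2\le\int_0^\infty V^{-1}|F'|^2\,dv=\int_0^\infty V|\phi|^2\,dv .
\end{equation}
Substitute $\tan\beta=\sqrt2\sinh v$ and write $z=\cos\beta$. As a function of $\beta$, $F$ belongs to $H^1_0(0,\pi/2)$, and \eqref{eq:dual} reads
\begin{equation}\label{eq:hardy}
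\frac{16\sqrt2}{\pi^2}\int_0^{\pi/2}\frac{|F|^2}{z\sqrt{1+z^2}}\,d\beta\le\int_0^{\pi/2}|\partial_\beta F|^2\,d\beta .
\end{equation}
The positive function $F_0=\sin\beta\cos\beta\,(1+\cos\beta)^{-3/2}$ satisfies
\[
-\frac{\partial_\beta^2F_0}{F_0}=\frac{12+z+z^2}{4z(1+z)} .
\]
We have $17\sqrt{1+z^2}\ge15+8z$, and
\[
(12+z+z^2)(15+8z)-156(1+z)=24-45z+23z^2+8z^3>0
\]
for $z\ge0$, because $45^2<4\cdot23\cdot24$. Hence
\[
-\frac{\partial_\beta^2F_0}{F_0}\ge\frac{39}{17}\,\frac1{z\sqrt{1+z^2}} .
\]
Since $39/17>2.294>16\sqrt2/\pi^2$, the ground state substitution with $F_0$ proves \eqref{eq:hardy}.
\end{proof}

For two identical particles attracted by a third, the angle $\pi/4$ corresponds to the mass ratio $1+\sqrt2$. So the bounds $N_\pm\le1$ agree with the numerical values $2.87$ and $7.38$ which \cite{KMS} gives for the appearance of the next states.

We now show that $\sigma=1/2$ is the exact borderline for the odd state. Part (i) below is essentially \cite[Theorem 5]{CDR06}, and $g_*$ is the threshold solution found there. We include a proof which avoids the numerical evaluation of a Hilbert--Schmidt norm.

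\begin{prop}\label{prop:odd}
\emph{(i)} If $\sigma\ge1/2$, then $N_-=0$. \emph{(ii)} If $\sigma<1/2$ and $\kappa=\kappa_0$, then $N_-=1$.
\end{prop}

\begin{proof}
In this proof we write $K_\vartheta=K_\vartheta^-$. Let $g_*(t)=1/\sinh3t$, and let $g_\epsilon$ be $g_*$ multiplied by the indicator function of $\{|t|>\epsilon\}$. We use
\[
\int_0^\infty\frac{\cosh at\,\sin\nu t}{\sinh3t}\,dt=\frac\pi6\,\frac{\sinh(\pi\nu/3)}{\cosh(\pi\nu/3)+\cos(\pi a/3)},\qquad a=0,1 .
\]
It shows that $\hat g_\epsilon\to\hat g_*:=-\frac{i\pi}3\tanh(\pi\nu/6)$ pointwise as $\epsilon\downarrow0$. Clearly $|\hat g_\epsilon(\nu)|\le\mathrm{const}\,|\nu|$ uniformly in $\epsilon$. The same formula shows that the Fourier transform of $(c-1)g_*$ is
\[
\frac{\hat g_*(\nu)}{2\cosh(\pi\nu/3)+1}=K_{\pi/3}(\nu)\hat g_*(\nu).
\]
Hence $K_{\pi/3}g_\epsilon\to(c-1)g_*$ uniformly.

On odd functions, $K_{\pi/3}$ acts on the half-line through the symmetric kernel $W(t,t')=w^-_{\pi/3}(t-t')-w^-_{\pi/3}(t+t')$. This kernel is positive, since $w^-_{\pi/3}(t)$ decreases with $|t|$. By monotone convergence,
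\begin{equation}\label{eq:res}
\int_0^\infty W(t,t')g_*(t')\,dt'=(c-1)g_*(t),\qquad \lim_{\epsilon\downarrow0}\big(g_\epsilon,(c-1-K_{\pi/3})g_\epsilon\big)=0 .
\end{equation}

(i) The Schur test with the weight $g_*$ gives $K_{\pi/3}\le c-1$ on odd functions. For $\theta\ge\pi/3$ we have $K_\theta\le K_{\pi/3}$, and Lemma \ref{lem:BS} applies.

(ii) Here $\lambda_1=\lambda_3=1$ and $\theta=\pi/3-d$ with $0<d\le\pi/12$. Put $S=K_\theta+K_{2\theta}$, and choose $f$ by
\[
g_1=g_3=g_\epsilon,\qquad g_2=-Sg_\epsilon .
\]
These functions are odd and $O(c^{-2})$, so they belong to $L^2(\R,c\,dt)$. By \eqref{eq:trace}, $\tau_2\psi_f=0$. The repulsion therefore drops out of $\q[\psi_f]$. Using $\|f_j-\tau_j\psi_f\|^2\ge0$ and \eqref{eq:trace} again, we get
\begin{align}
\q[\psi_f]&=2\sum_{j=1,3}\big(\re\langle f_j,\tau_j\psi_f\rangle-\|\tau_j\psi_f\|^2\big)
\le2\sum_{j=1,3}\big(\|f_j\|^2-\re\langle f_j,\tau_j\psi_f\rangle\big)\nonumber\\
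&=\frac1\pi\big(g_\epsilon,\,[2(c-1-K_\theta)+S^2]\,g_\epsilon\big).\label{eq:trial}
\end{align}

Fix $\nu\neq0$. The function $G(a)=\sinh(a\nu)/\sinh(\pi\nu/2)$ is increasing and convex for $a\ge0$, with $G(0)=0$ and $G(\pi/4)\le1/2$. By \eqref{eq:symbols},
\[
S(\nu)=G(\tfrac\pi6+d)-G(\tfrac\pi6-2d),\qquad D(\nu):=K_\theta(\nu)-K_{\pi/3}(\nu)=G(\tfrac\pi6+d)-G(\tfrac\pi6)>0 .
\]
Thus $0\le S\le1/2$, and convexity gives $S\le3D$. So $S^2\le\frac32D$, and \eqref{eq:res} and \eqref{eq:trial} imply
\[
\limsup_{\epsilon\downarrow0}\q[\psi_f]\le-\frac1{4\pi^2}\int_\R D\,|\hat g_*|^2\,d\nu<0 .
\]
Hence $N_-\ge1$, and Proposition \ref{prop:upper} gives equality.
\end{proof}

The even state is obtained by a trial function of Goldstone--Jaffe type \cite{GJ}. From now on, $\chi\in C_0^\infty(\R)$ is a real even function which equals $1$ near the origin.

\begin{lem}\label{lem:even}
If $\tilde\kappa\le\kappa\le\kappa_0$, or if $\kappa\ge\kappa_0$ and $\tilde\kappa\le1$, then $N_+=1$.
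\end{lem}

\begin{proof}
Take $(j,l)=(3,1)$ in the first case and $(j,l)=(1,3)$ in the second, so that $\lambda_j=1$. Let $\psi_0=e^{-\operatorname{dist}(\cdot,L_j)}$ and $\psi_n=\psi_0\,\chi(e_j\cdot(X,Y)/n)$. Then $\|\psi_n\|_{H^1}^2-2\|\tau_j\psi_n\|^2=O(1/n)$, and $\|\tau_i\psi_n\|^2\to1/\sin\theta_{ij}$ for $i\neq j$. Thus $\q[\psi_n]$ tends to
\[
\frac{2(\tilde\kappa-\kappa)}{k\sin\theta}\quad\text{in the first case},\qquad \frac{2(\tilde\kappa-1)}{k\sin2\theta}\quad\text{in the second}.
\]
Both limits are nonpositive.

Choose an even $\varphi\ge0$ in $C_0^\infty(\R^2\setminus(L_j\cup L_2))$ with $\tau_l\varphi\ne0$. For large $n$, the mixed term $\q(\varphi,\psi_n)$ equals $-2\lambda_l\langle\tau_l\varphi,\tau_l\psi_0\rangle$, which is negative and independent of $n$. So $\q[\psi_n+\epsilon\varphi]<0$ if $\epsilon>0$ is small and $n$ is then taken large. Proposition \ref{prop:upper} completes the proof.
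\end{proof}

In the rest of this section $\tilde\kappa=\kappa$. It remains to follow $N_\pm$ as $\kappa$ varies. We use convexity in the parameters, as is customary for stability domains of three charges \cite{MRW}.

For $\kappa\ge\kappa_0$, a dilation of the original variables by $\kappa$ turns the form of $2\kappa^{-2}H_{\kappa,\sigma}+1$ into $\dd_\sigma[\psi]-2\kappa^{-1}\int|\psi(x,x)|^2dx$, where
\[
\dd_\sigma[\psi]=\int_{\R^2}\big(|\psi_x|^2+|\psi_y|^2+2\sigma\re\bar\psi_x\psi_y+|\psi|^2\big)+2\int_\R|\psi(0,y)|^2dy-2\int_\R|\psi(x,0)|^2dx .
\]
For $\sigma\in[0,1]$ define
\[
\gamma_\pm(\sigma)=\inf_{\psi\in H^1_\pm}\frac{\dd_\sigma[\psi]}{2\int|\psi(x,x)|^2dx},
\]
where only functions with nonzero denominator are admitted. Together with Proposition \ref{prop:upper}, this gives
\begin{equation}\label{eq:criterion}
\text{for }\kappa\ge\kappa_0:\qquad N_\pm=1\ \text{ if }\ 1/\kappa>\gamma_\pm(\sigma),\qquad N_\pm=0\ \text{ otherwise}.
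\end{equation}

\begin{lem}\label{lem:gamma}
The functions $\gamma_\pm$ are nonnegative and concave on $[0,1]$. For $\sigma<1$ we have
\[
0<(1-\sigma)\gamma_+(0)\le\gamma_+(\sigma)\le15/19 .
\]
\end{lem}

\begin{proof}
The gradient terms in $\dd_\sigma$ equal $|\psi_y+\sigma\psi_x|^2+(1-\sigma^2)|\psi_x|^2$. Applying \eqref{eq:1d} along the direction $(\sigma,1)$ gives $\dd_\sigma\ge0$. As infima of affine functions, $\gamma_\pm$ are concave. In particular $\gamma_+(\sigma)\ge(1-\sigma)\gamma_+(0)$.

A direct computation shows that, for real $u\in H^1(\R)$,
\begin{equation}\label{eq:product}
\dd_\sigma[u(x)e^{-|y|}]=\|u'\|^2+2|u(0)|^2 .
\end{equation}
Take $u=(3-e^{-2|x|})\chi(x/n)$ and let $n\to\infty$. This gives $\gamma_+\le10/(38/3)=15/19$.

To prove $\gamma_+(0)>0$, write $\psi=u(x)e^{-|y|}+\psi^\perp$ with $\psi^\perp(x,\cdot)$ orthogonal to $e^{-|y|}$. The operator $-\partial_y^2-2\delta(y)$ is nonnegative on the orthogonal complement of $e^{-|y|}$. Hence
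\[
\dd_0[\psi]\ge\|u'\|^2+2|u(0)|^2+\|\partial_x\psi^\perp\|^2+\|\psi^\perp\|^2 .
\]
The first two terms control $\int|u(x)|^2e^{-2|x|}dx$, because $|u(x)|^2\le(1+|x|)(|u(0)|^2+\|u'\|^2)$. The last two control $\int|\psi^\perp(y,y)|^2dy$, by \eqref{eq:1d} in the variable $x$.
\end{proof}

We can now finish the proof. Put $\kappa_c=1/\gamma_+(\sigma)$, so that $19/15\le\kappa_c<\infty$. By Lemma \ref{lem:even}, $N_+=1$ for all $0<\kappa\le\kappa_0$. Then \eqref{eq:criterion} shows that $\kappa_c>\kappa_0$, that $N_+=1$ for $\kappa<\kappa_c$, and that $N_+=0$ for $\kappa\ge\kappa_c$. For $\sigma\ge1/2$ we have $N_-=0$ by Proposition \ref{prop:odd}, and (i) follows.

Let $\sigma<1/2$ and put $\kappa_+=1/\gamma_-(\sigma)$. Note that $\mu>0.711>1/\sqrt2$. Proposition \ref{prop:upper} with $\lambda_3=\mu$, together with \eqref{eq:criterion}, gives $\gamma_-(0)\ge\sqrt2\mu>1$. Since $\kappa_0(1/2)=1$, Proposition \ref{prop:odd}(i) gives $\gamma_-(1/2)\ge1$. By concavity $\gamma_-(\sigma)>1$, that is $\kappa_+<1$. Proposition \ref{prop:odd}(ii) gives $\kappa_+>\kappa_0$. So for $\kappa\ge\kappa_0$ we have $N_-=1$ exactly when $\kappa<\kappa_+$.

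For $0\le\kappa\le\kappa_0$ the form $\q$ is affine in $\kappa$, and by \eqref{eq:1d} it is nonnegative at $\kappa=0$. The set of such $\kappa$ for which $\q\ge0$ on $H^1_-$ is therefore a closed interval $[0,\kappa_-]$. Proposition \ref{prop:odd}(ii) gives $\kappa_-<\kappa_0$, and Proposition \ref{prop:upper} gives $\kappa_-\ge\mu\kappa_0>1/2$. This proves the count in (ii).

Finally, suppose that the lowest eigenvalue had a real odd eigenfunction $\psi$. Then $\psi^+=\max\{\psi,0\}$ also minimises the Rayleigh quotient, so it is an eigenfunction. It is real analytic off the three lines and vanishes on an open set, so it vanishes in one of the six sectors. Its traces on the bounding rays are then zero. Hence it solves an elliptic equation with constant coefficients across these rays, and it vanishes in the neighbouring sectors as well. Continuing, we get $\psi^+=0$, which is impossible. Thus the odd eigenvalue lies strictly above the even one, and both are simple. \qed

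\section{Proof of Theorem \ref{thm:critical}}\label{sec:critical}

The concavity and the first pair of bounds are contained in Lemma \ref{lem:gamma}. For the other statements we return to the variables $(X,Y)$. Let $\dd$ be the form \eqref{eq:q} with $(\lambda_1,\lambda_2,\lambda_3)=(1,1,0)$. Then
\[
\kappa_c=\kappa_0\Lambda,\qquad\text{where}\quad \Lambda:=\sup_{\psi\in H^1_+\setminus\{0\}}\frac{2\|\tau_3\psi\|^2}{\dd[\psi]}>1 .
\]
Applying \eqref{eq:1d} across $L_1$ gives $\dd[\psi]\ge\|e_1\cdot\nabla\psi\|^2$. In particular $\dd$ is positive definite.

\medskip
\noindent\textbf{Step 1: a light impurity.} We must show that $\Lambda\to1$ as $\theta\uparrow\pi/2$. Fix a large $R$, and let $\theta$ be so close to $\pi/2$ that $\epsilon:=4\sqrt{R\cot\theta}/\sin\theta$ is small.

For $u\in H^1(\R)$ we have $\big||u(a)|^2-|u(-a)|^2\big|\le2\sqrt{|a|}\,\|u\|_{H^1}^2$. Use this in the variable $X$ with $a=Y\cot\theta$. For $\psi$ supported in $|Y|\le R$ we obtain
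\begin{equation}\label{eq:strip}
\dd[\psi]\ge(1-\epsilon)\|\psi\|_{H^1}^2\ge2(1-\epsilon)\|\tau_3\psi\|^2 .
\end{equation}
For arbitrary $\psi$, integration along $e_1$ and $\sin^2\theta\ge1/2$ give
\begin{equation}\label{eq:growth}
\int_\R|\psi(X,Y)|^2dX\le(1+|Y|)\big(\|\tau_3\psi\|^2+2\dd[\psi]\big).
\end{equation}
Let $\omega(Y)=\frac\pi2\min\{1,\log(1+|Y|)/\log(1+R)\}$, so that
\[
\rho:=\int_\R\omega'(Y)^2(1+|Y|)\,dY=\frac{\pi^2}{2\log(1+R)} .
\]
The IMS localisation formula, \eqref{eq:strip}, \eqref{eq:growth} and $\dd\ge0$ yield
\[
\dd[\psi]=\dd[\psi\cos\omega]+\dd[\psi\sin\omega]-\|\omega'\psi\|^2\ge2(1-\epsilon)\|\tau_3\psi\|^2-\rho\big(\|\tau_3\psi\|^2+2\dd[\psi]\big).
\]
Hence $\Lambda\le(1+2\rho)/(1-\epsilon-\rho/2)$. Let first $\theta\uparrow\pi/2$ and then $R\to\infty$.

\medskip
\noindent\textbf{Step 2: the threshold operator for a static impurity.} From now on $\sigma=0$. Thus $\theta=\pi/4$ and $\kappa_c=\Lambda/\sqrt2$. We also use the orthonormal coordinates $x=(X+Y)/\sqrt2$, $y=(X-Y)/\sqrt2$, in which $\dd=\dd_0$.

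Let $\mathcal H$ be the completion of $H^1_+$ with respect to $\dd$. The trace $\tau_3$ extends to a bounded map on $\mathcal H$. Let $\tau_3^\dagger$ be its adjoint, and let $\B=2\tau_3\tau_3^\dagger$ act on the even functions in $L^2(\R)$. Then $\|\B\|=\Lambda$. Proposition \ref{prop:upper} with $\kappa=\tilde\kappa=\kappa_0$ says that $\dd-2\|\tau_3\cdot\|^2$ has index at most one on $H^1_+$, and hence on $\mathcal H$. Therefore
\begin{equation}\label{eq:spec}
\operatorname{spec}\B\subset[0,1]\cup\{\Lambda\}.
\end{equation}

We identify $\B$ with $U\B U^{-1}$, which is self-adjoint in $L^2(\R,c\,dt)$. We claim that
\begin{equation}\label{eq:free}
\B\ge1/c .
\end{equation}
Indeed, $\langle f,\B f\rangle=\sup_\psi\{2\re\langle f,\tau_3\psi\rangle-\frac12\dd[\psi]\}$. The function $\psi=\psi_{(0,0,f)}$ is even in $Y$, so $\dd[\psi]=\|\psi\|_{H^1}^2$. Inserting it and using \eqref{eq:trace} gives \eqref{eq:free}.

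The key point is that $\B$ can be evaluated exactly on a function close to its top eigenvector. Write $C=\cosh2t$.

\begin{lem}\label{lem:pair}
Let $g=\dfrac1{cC}$ and $h=\dfrac{4t}{\pi C\sinh t}$. Then $\B g=(g+h)/c$.
\end{lem}

\begin{proof}
Put $\xi=\cosh(\pi\nu/4)$ and $\eta=\cosh(\pi\nu/2)=2\xi^2-1$. Then $a:=K^+_{\pi/4}=\xi/\eta$ and $b:=K^+_{\pi/2}=1/\eta$. Define the distributions
\[
p=\sqrt2\pi\delta+2\sqrt2\,g-\frac4C,\qquad q=\sqrt2\pi\delta+\frac{\sqrt2}C-\frac h{\sqrt2\,c}.
\]
We need the following standard Fourier transforms:
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cccccc}
\phi&\dfrac1c&\dfrac1C&\dfrac cC&\dfrac t{\sinh t}&\dfrac{t\sinh t}C&\dfrac t{\sinh4t}\\ \hline
\hat\phi&\dfrac\pi\eta&\dfrac\pi{2\xi}&\dfrac{\pi\xi}{\sqrt2\,\eta}&\dfrac{\pi^2}{2\eta^2}&\dfrac{\pi^2\xi(2-\eta)}{4\sqrt2\,\eta^2}&\dfrac{\pi^2}{16(\xi+1)}
\end{array}
\]
Since
\[
g=\frac{2c}C-\frac1c,\qquad h=\frac4\pi\Big(\frac t{\sinh t}-\frac{2t\sinh t}C\Big),\qquad \frac hc=\frac{16t}{\pi\sinh4t},
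\]
they give
\begin{align*}
\hat g&=\pi\,\frac{\sqrt2\xi-1}\eta,&
\hat p&=\sqrt2\pi\Big(1-\frac2\eta+\frac{\sqrt2}{\xi\eta}\Big),&
\widehat{cp}&=\sqrt2\pi\Big(1-\frac1{\xi\eta}\Big),\\
\hat h&=\sqrt2\pi\,\frac{\xi\eta-2\xi+\sqrt2}{\eta^2},&
\hat q&=\sqrt2\pi\Big(1+\frac1{2\xi(\xi+1)}\Big),&
\widehat{cq}&=\sqrt2\pi+\pi\,\frac{2\xi-\sqrt2}{\eta^2}.
\end{align*}
Using $\eta=2\xi^2-1$, one reads off
\[
cp=(1-b)q,\qquad cq=(1+b)p+2ag,\qquad ap=h .
\]
For $g_1=(p+q)/2$, $g_2=(p-q)/2$ and $g_3=g$, these identities become
\begin{equation}\label{eq:system}
g_1+bg_2+ag_3=cg_1,\qquad g_2+bg_1+ag_3=-cg_2,\qquad g_3+ag_1+ag_2=g+h .
\end{equation}

The functions $g_1-\sqrt2\pi\delta$, $g_2$ and $g_3$ lie in $L^2(\R,c\,dt)$, and $U1=2\pi\delta$. So $g_j=Uf_j$, where $f_1-1/\sqrt2$, $f_2$ and $f_3$ belong to $L^2(\R)$. Put
\[
\psi=\frac{e^{-|y|}}{\sqrt2}+\psi_{(f_1-1/\sqrt2,\,f_2,\,f_3)} .
\]
Then $(1-\Delta)\psi=2\sum_j\tau_j^*f_j$. Formula \eqref{eq:trace} remains valid for $\psi$. Indeed, the trace of $e^{-|y|}$ on $L_1$ is $1$, while on a line at angle $\vartheta$ to $L_1$ it is $e^{-|r|\sin\vartheta}$, and $c\,Ue^{-|r|\sin\vartheta}=2\pi w_\vartheta^+$. Hence \eqref{eq:system} says that
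\[
\tau_1\psi=f_1,\qquad \tau_2\psi=-f_2,\qquad U\tau_3\psi=(g+h)/c .
\]
The first two identities give $\dd(\varphi,\psi)=2\langle\tau_3\varphi,f_3\rangle$ for all $\varphi\in C_0^\infty(\R^2)$.

Let $\psi_n$ be obtained from $\psi$ by replacing $e^{-|y|}$ with $e^{-|y|}\chi(x/n)$. By \eqref{eq:product}, $(\psi_n)$ is a Cauchy sequence in $\mathcal H$. Its limit is $2\tau_3^\dagger f_3$, by the identity just proved and the density of even test functions in $\mathcal H$. Since $\tau_3\psi_n\to\tau_3\psi$ in $L^2(\R)$, we get $\B f_3=\tau_3\psi$.
\end{proof}

\medskip
\noindent\textbf{Step 3: the bounds.} All integrals in this step are taken over $(0,\infty)$. The substitution $s=\sinh t$ and partial fractions give
\[
\int cg^2=\frac\pi4(2-\sqrt2),\qquad \int g^2=2-\frac\pi2,\qquad \int\frac{g^2}c=\frac\pi4(9-6\sqrt2),\qquad \int\frac{g^2}{c^2}=\frac{20}3-2\pi .
\]
For the integrals containing $h$ we use
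\[
\frac1{c^2C^2\sinh^2t}=\frac1{\sinh^2t}-\frac1{c^2}-\frac4{C^2},\qquad \int\frac t{\sinh t}=\frac{\pi^2}4,\qquad \int\frac{t^2}c=\frac{\pi^3}8,
\]
together with the first two $\alpha$-derivatives, at $\alpha=1$, of $\int C^{-2}\cosh\alpha t=\pi\alpha/(8\sin(\pi\alpha/4))$. The results are
\[
\int gh=\frac\pi2-1,\qquad \int\frac{gh}c=\frac\pi2(2+\sqrt2)-2-2\sqrt2,\qquad \int\frac{h^2}c=8+4\sqrt2-\frac\pi2(4+3\sqrt2).
\]
By Lemma \ref{lem:pair}, the moments $m_j=\int cg\,\B^jg$ are
\[
m_0=\frac\pi4(2-\sqrt2),\qquad m_1=\int g(g+h)=1,\qquad m_2=\int\frac{(g+h)^2}c=4-\frac\pi4(8\sqrt2-9).
\]

By \eqref{eq:spec} we have $(\B-1)(\B-\Lambda)\ge0$. This gives Temple's inequality
\[
\Lambda\le\frac{m_2-m_1}{m_1-m_0}=\frac{12-\pi(8\sqrt2-9)}{4-\pi(2-\sqrt2)}<2.19072 .
\]

For the lower bound we test $\B$ on $g/c$. The operator $\B-1/c$ is nonnegative by \eqref{eq:free}, and it maps $g$ to $h/c$. The Cauchy--Schwarz inequality for its form, applied to $g$ and $g/c$, yields
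\[
\Lambda\int\frac{g^2}c\ \ge\ \int\frac{g^2}{c^2}+\Big(\int\frac{gh}c\Big)^2\Big/\int gh .
\]
The four integrals, in the order in which they appear, are $0.404259$, $0.383481$, $0.534607$ and $0.570796$ to six decimals. Hence $\Lambda>2.18718$. Dividing the two bounds by $\sqrt2$ gives $1.5465<\kappa_c(0)<1.5491$. \qed

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

Propositions \ref{prop:upper} and \ref{prop:odd} and Lemma \ref{lem:even} were proved for arbitrary $\tilde\kappa\ge0$. The upper bounds follow from Propositions \ref{prop:upper} and \ref{prop:odd}(i), and the last statement from Lemma \ref{lem:even}.

If $\sigma<1/2$ and $\kappa=\kappa_0$, Proposition \ref{prop:odd}(ii) provides a real odd $\psi$ with $\q[\psi]<0$. The function $|\psi|$ is even, and $\q[|\psi|]=\q[\psi]$. Hence $N_+=N_-=1$. \qed

\section{Conclusions}

We have determined the number of discrete eigenvalues of $H_{\kappa,\sigma}$ for all charges and all impurity masses. The bound state is unique throughout the binding range if and only if $M\le m$. For $M>m$ an odd excited state exists on one interval of charges. This interval contains the charge at which the two dissociation thresholds coincide, and at that charge no repulsion, however strong, removes the state.

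We have not obtained closed formulas for $\kappa_c$ or $\kappa_\pm$. Nor have we proved that $\kappa_c$ increases on all of $[0,1)$, as the numerical results of \cite{HKPC} suggest. By the concavity in Theorem \ref{thm:critical}, it would be enough to prove this near $\sigma=0$.

\end{document}
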